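\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\er}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sharp vanishing viscosity rate for interacting shocks]{The sharp rate of the vanishing viscosity limit to two interacting shocks of arbitrary strength for the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing viscosity limit, compressible Navier-Stokes equations, interacting shocks, large amplitude, optimal convergence rate.}
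\subjclass[2020]{76N10, 35Q30, 35Q31, 35L67}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit of the one-dimensional isentropic Navier-Stokes equations when one shock of the Euler flow overtakes another. For weak shocks of comparable strength and prepared data, Li, Wang and Wang proved convergence in $L^q$, $2\le q<\infty$, with rate $\eps^{1/(2q)}$ after the collision. We remove every restriction on the strengths, allow general data that smooth the jumps at the viscous scale, and determine the exact order of the error. It is $\eps^{1/q}$ up to the collision and $(\eps|\ln\eps|)^{1/q}$ afterwards. The logarithm is caused by the outgoing rarefaction wave, which holds the outgoing shock back by a distance $\kappa\eps|\ln\eps|+O(\eps)$ with an explicit constant $\kappa>0$. Once this lag is taken into account, the error is $O(\eps^{1/q})$ uniformly for all time.
\end{abstract}

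\maketitle
\tableofcontents

\section{Introduction}

The Euler equations are expected to describe a gas of small viscosity, and it is a basic problem to find the size of the error. If the inviscid flow contains shocks, the error depends on the positions of the viscous shock layers, and these are hard to follow through a collision.

We consider the Navier-Stokes equations in Lagrangian coordinates,
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\eps\Big(\frac{u_x}{v}\Big)_x,\qquad x\in\R,\ t>0.
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and $p(v)=v^{-\gamma}$ with $\gamma>1$. The limit problem is
\begin{equation}\label{ES}
v_t-u_x=0,\qquad u_t+p(v)_x=0,\qquad
(v,u)(0,x)=U_0(x):=\begin{cases}U_-=(v_-,u_-),&x<0,\\ U_*=(v_*,u_*),&0<x<1,\\ U_+=(v_+,u_+),&x>1,\end{cases}
\end{equation}
where both jumps are shocks of the second family.

The limit $\eps\to0$ was justified for non-interacting weak shocks by Hoff and Liu \cite{HL}, Goodman and Xin \cite{GX} and Yu \cite{Y}, the last two with artificial viscosity, and for rarefaction waves by Xin \cite{X}. For small BV data and artificial viscosity, convergence is due to Bianchini and Bressan \cite{BB}, and the $L^1$ rate $\sqrt\eps|\ln\eps|$ to Bressan and Yang \cite{BY}. For physical viscosity, Chen and Perepelitsa \cite{CP} proved convergence of a subsequence to a weak solution. Chen, Kang and Vasseur \cite{CKV} proved convergence to small BV solutions for a class of density-dependent viscosities.

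The collision of two shocks of different families was treated by Huang, Wang, Wang and Yang \cite{HWWY}. The work closest to ours is that of Li, Wang and Wang \cite{LWW}, who studied \eqref{ES}. They assume that the two strengths are small and comparable, and they start from a superposition of two viscous profiles. For $2\le q<\infty$ they bound the error in $L^q$ by
\begin{equation}\label{old}
C\eps^{1/q}+C\big((t-t_0)_+\,\eps\big)^{1/(2q)},
\end{equation}
where $t_0$ is the collision time.

Their proof uses the $a$-contraction method for weak shocks \cite{KV,KVW}; see \cite{ZZ} for large perturbations with constant viscosity. Two recent papers treat a single shock of arbitrary strength. Mei and Yuan \cite{MY} found a variational contraction principle for the viscosities $v^{-\alpha}$, $0<\alpha\le\gamma$, and deduced orbital stability and the inviscid limit. Wu and Yuan \cite{WY} proved orbital stability for constant viscosity and perturbations of small energy, together with a formula of Cole-Hopf type for the shift. In the present paper we treat the collision of two arbitrary shocks of the same family and replace \eqref{old} by the exact rate.

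\subsection{Shock interactions for the Euler equations}
Let $c(v)=\sqrt{-p'(v)}$, and write $c_-=c(v_-)$, $p_-=p(v_-)$, and so on. Fix any $0<v_-<v_*<v_+$ and $u_-\in\R$, and put
\begin{gather*}
s_l=\sqrt{\frac{p_--p_*}{v_*-v_-}},\qquad s_r=\sqrt{\frac{p_*-p_+}{v_+-v_*}},\\
u_*=u_--s_l(v_*-v_-),\qquad u_+=u_*-s_r(v_+-v_*).
\end{gather*}
Then $c_+<s_r<c_*<s_l<c_-$. The shocks $x=s_lt$ and $x=1+s_rt$ meet at $t_0=1/(s_l-s_r)$, $x_0=s_lt_0$.

The function
\[
v\mapsto u_--u_++\int_{v_-}^vc-\sqrt{(p(v)-p_+)(v_+-v)}
\]
increases on $[v_-,v_+]$ and is positive at $v_+$. It is negative at $v_-$ by the Cauchy-Schwarz inequality, since $s_l\ne s_r$. Let $v^*$ be its zero, $u^*=u_-+\int_{v_-}^{v^*}c$, and $U^*=(v^*,u^*)$. The waves leaving $(t_0,x_0)$ are then a centered 1-rarefaction from $U_-$ to $U^*$ and a 2-shock from $U^*$ to $U_+$, whose speed satisfies
\[
s_2=\sqrt{\frac{p^*-p_+}{v_+-v^*}},\qquad c_+<s_2<c^*<c_-.
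\]
We denote this entropy solution of \eqref{ES} by $U^E=(v^E,u^E)$.

\subsection{Main result}
We allow any data $U_0^\eps=(v_0^\eps,u_0^\eps)$ such that
\begin{equation}\label{data}
\inf v_0^\eps\ge\frac1M,\qquad
\eps^{-1}\|U_0^\eps-U_0\|_{L^1}+\eps^{\frac12}\|\partial_xU_0^\eps\|_{L^2}+\eps^{\frac32}\|\partial_x^2U_0^\eps\|_{L^2}\le M,
\end{equation}
where $M$ is arbitrary. For such data, \eqref{NS} has a unique global solution $U^\eps=(v^\eps,u^\eps)$ with
\[
U^\eps-U_0^\eps\in C([0,\infty);H^2),\qquad u^\eps_x\in L^2_{loc}([0,\infty);H^2),
\]
and with $v^\eps$ bounded away from zero on bounded time intervals. This is classical: see \cite{Ka}, and \cite{MV} for large $H^1$ data with different end states. The propagation of $H^2$ regularity is standard.

Define
\begin{equation}\label{kappa}
\kappa=\frac{2\big(1-\sqrt{c^*/c_-}\,\big)}{(\gamma+1)(s_2+c^*)(v_+-v^*)}>0 .
\end{equation}
Let $I^\eps(t)$ be empty for $t\le t_0$. For $t>t_0$, let it be the interval with right end point $x_0+s_2(t-t_0)$ and length
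\[
|I^\eps(t)|=\kappa\,\eps\ln\Big(1+\frac{t-t_0}{\eps}\Big).
\]

\begin{theorem}\label{main}
Let $\gamma>1$, $0<v_-<v_*<v_+$ and $M>0$ be arbitrary. There are $\eps_0,C>0$, depending only on $\gamma$, $M$ and the three states, such that the following holds for $0<\eps\le\eps_0$ and all data satisfying \eqref{data}. We have $C^{-1}\le v^\eps\le C$ and $|u^\eps|\le C$, and for all $t\ge0$ and $2\le q<\infty$,
\begin{equation}\label{expansion}
\big\|U^\eps(t)-U^E(t)-(U_+-U^*)\one_{I^\eps(t)}\big\|_{L^q(\R)}\le C\eps^{1/q}.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\frac1C\Big[\eps\ln\Big(2+\frac{(t-t_0)_+}{\eps}\Big)\Big]^{\frac1q}\le\|U^\eps(t)-U^E(t)\|_{L^q(\R)}\le C\Big[\eps\ln\Big(2+\frac{(t-t_0)_+}{\eps}\Big)\Big]^{\frac1q},
\end{equation}
and for each $t>t_0$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\frac{\|U^\eps(t)-U^E(t)\|_{L^q(\R)}}{(\eps|\ln\eps|)^{1/q}}=\kappa^{1/q}\,|U_+-U^*| .
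\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{data} holds for the superposed profiles of \cite{LWW}. It also holds for standard mollifications of $U_0$ at scale $\eps$, and for perturbations of these by bumps of width $\eps$ and any fixed height that keep $v_0^\eps$ away from zero. By \eqref{limit}, no choice of data in this class avoids the logarithm. Unlike \cite{LWW}, we do not track how the constants depend on the strengths.
\end{remark}

\begin{remark}
Szepessy and Zumbrun \cite{SZ} found that a viscous rarefaction wave of a system generates waves of the other families with mass of order $\ln t$. Here these waves run into the outgoing shock, and \eqref{kappa} measures their effect. The lower bound in \eqref{rate} is proved below for all $q\ge1$. We have not proved the matching upper bound for $1\le q<2$.
\end{remark}

\subsection{Main difficulties and the key ideas of the proof}
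There are two difficulties.
\begin{itemize}
\item {\bf Large amplitude.} At the viscous scale, the collision of two strong shocks is a large perturbation of a strong shock and a strong rarefaction.
\item {\bf Shock positions.} Entropy estimates locate a shock only up to an error $\sqrt{\eps t}$. This is the origin of the second term in \eqref{old}. We need the positions up to $O(\eps)$.
\end{itemize}
They are handled as follows.
\begin{itemize}
\item {\bf Deformed profiles on half-lines.} We compare each shock layer with a deformed profile that minimizes a penalized relative entropy. The functional and its dissipation identity are due to Mei and Yuan \cite{MY}. We need a version for constant viscosity on a half-line with a moving end point, and we prove it in Lemma \ref{shock}. Gluing two half-lines controls the flow until the shocks are at distance $O(\eps)$. As in \cite{LWW}, we change the wave pattern at this approximate collision time. Afterwards we glue one half-line to the rarefaction.
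\item {\bf Pointwise bounds for anti-derivatives.} We correct the anti-derivative of each characteristic component by the anti-derivative of the entropy. The result satisfies a scalar viscous Hamilton-Jacobi inequality, which we test with a Gaussian after a Cole-Hopf transformation. Gaussian averages of this type and a cancellation of the cross diffusion also appear in \cite{WY}. Our argument needs no smallness, and it applies between two shocks and across a rarefaction.
\end{itemize}

In Section \ref{s2} we construct the approximate wave patterns. Section \ref{s3} states the uniform estimates, and Section \ref{s4} derives Theorem \ref{main} from them. These estimates are proved in Sections \ref{s5} and \ref{s6}.

\medskip
{\bf Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$. Unless stated otherwise, the positive constants $C$ (large) and $\mu$ (small), and the constants in $O(\cdot)$, depend only on $\gamma$, $M$ and the three states.

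\section{Approximate Wave Profile}\label{s2}

From now on we use the variables $(t/\eps,x/\eps)$, still denoted by $(t,x)$, and put $N=1/\eps$. Then $U=(v,u)$ solves \eqref{NS} with $\eps=1$, the initial jumps of $U^E$ are at $0$ and $N$, and
\[
\|U(0)-U^E(0)\|_{L^1}+\|U_x(0)\|+\|U_{xx}(0)\|\le M.
\]
We use the effective velocity \cite{Ka,BD}. With
\[
\vartheta=\ln v,\qquad h=u-\vartheta_x,\qquad Z=(v,h),\qquad p=p(v),
\]
the equations become
\begin{equation}\label{eff}
v_t=h_x+\vartheta_{xx},\qquad h_t=-p_x=\gamma p\,(u-h).
\end{equation}
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$. Write $f(v|\bar v)=f(v)-f(\bar v)-f'(\bar v)(v-\bar v)$, and
\[
\eta(Z|\bar Z)=\tfrac12(h-\bar h)^2+Q(v|\bar v).
\]
If $\bar U=(\bar v,\bar u)$ is a smooth solution of the Euler equations and $\bar p=p(\bar v)$, then
\begin{equation}\label{re}
\eta(Z|\bar U)_t+\big[(p-\bar p)(u-\bar u)\big]_x=-\bar u_x\,p(v|\bar v)+(p-\bar p)_x\vartheta_x .
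\end{equation}

\subsection{Deformed viscous shock wave}
Let $(U_L,U_R)$ be a 2-shock with speed $s$, and let $\ell_L=\ln v_L$, $\ell_R=\ln v_R$. For $\ell\in[\ell_L,\ell_R]$ set
\[
S(\ell)=\Big(e^\ell,\ u_L+\frac{e^{-\gamma\ell}-p_L}{s}\Big),\qquad
J(\ell)=s(v_L-e^\ell)+\frac{p_L-e^{-\gamma\ell}}{s}.
\]
The function $J$ is strictly concave and has simple zeros at $\ell_L$ and $\ell_R$. The viscous shock wave is $Z=S(\ell(x-st))$ with $\ell'=J(\ell)$. We shall allow other monotone functions $\ell$.

Let $\Gamma(t)$ be continuous and piecewise affine. We consider either $I(t)=(\Gamma(t),\infty)$ with $U_R=U_+$, or $I(t)=(-\infty,\Gamma(t))$ with $U_L=U_-$. Define
\begin{equation}\label{F}
\F(t)=\inf_\ell\int_{I(t)}\Big\{e^{\gamma\ell}\eta\big(Z(t,x)|S(\ell)\big)+\frac1s\mathcal K\big(\ell_x,J(\ell)\big)\Big\}dx,
\end{equation}
where
\[
\mathcal K(j,J)=j\ln\frac jJ-j+J,\qquad\mathcal K(0,J)=J,\qquad\mathcal K(j,0)=\infty\quad(j>0).
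\]
The infimum is over all nondecreasing absolutely continuous $\ell$ with limits $\ell_L$ and $\ell_R$ at the two ends of $I(t)$. The function $\mathcal K$ is nonnegative, convex and lower semicontinuous.

\begin{lemma}\label{shock}
\begin{enumerate}
\item The infimum is attained. Every minimizer is of class $C^2$ up to the end point, and $j:=\ell_x>0$. We call the point $X$ where $J'(\ell(X))=0$ its center.
\item If $\F(t)\le A$, then
\begin{equation}\label{tail}
j(x)+\big|\ell(x)-\ell_L-(\ell_R-\ell_L)\one_{x>X}\big|\le C(A)e^{-\mu|x-X|}\qquad\text{on }I(t).
\end{equation}
\item $\F$ is locally Lipschitz. For a.e.\ $t$ and every minimizer, with $\pi=e^{\gamma\ell}p$,
\begin{equation}\label{dF}
\F'+\D=\begin{cases}
\ \ \,f_L-(\pi-\dot\Gamma/s)\,j\,\big|_{x=\Gamma},&I=(\Gamma,\infty),\\[1mm]
-f_R+(\pi-\dot\Gamma/s)\,j\,\big|_{x=\Gamma},&I=(-\infty,\Gamma),
\end{cases}
\end{equation}
where $\D\ge\int_I\pi_x^2/(\gamma\pi)\,dx$ and, for $\#=L,R$,
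\[
f_\#=\frac1{p_\#}\Big[(p-p_\#)(u-u_\#)-\dot\Gamma\,\eta(Z|U_\#)\Big]_{x=\Gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A function that rises affinely from $\ell_L$ to $\ell_R$ on a unit interval gives a finite value, because $\ln J$ is integrable. Since $\mathcal K(j,J)\ge j\ln j-Cj$, the derivatives of a minimizing sequence are locally equi-integrable. Hence a subsequence converges uniformly on bounded sets, and its derivatives converge weakly in $L^1$ there. The functional is lower semicontinuous for this convergence. The limit has the correct value at $\Gamma$. It also has the correct value at infinity, since its entropy integral is finite. So it is a minimizer.

Write $S(\ell)=(\tilde v,\tilde h)$, $a=e^{\gamma\ell}$, $\psi=h-\tilde h$, $\eta=\eta(Z|S(\ell))$ and $\alpha=1-1/\gamma$. Differentiation at fixed $Z$ gives
\begin{equation}\label{b}
b:=\partial_\ell(a\eta)=\gamma\Big[a\eta+\frac\psi s-(v-\tilde v)\Big]=\frac\gamma2a\psi^2+\frac\gamma s\psi+\tilde v\,\frac{\pi^\alpha-1}{\alpha}.
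\end{equation}
Compare $\ell$ with $\ell\circ(\mathrm{id}+\epsilon\chi)^{-1}$, where $\chi\in C_c^\infty(I)$. The integrals of $j$ and of $j\ln J(\ell)$ do not change, and the derivative at $\epsilon=0$ is $-\int\chi bj-\frac1s\int\chi_x(j-J(\ell))$. Therefore
\begin{equation}\label{EL}
(j-J(\ell))_x=sbj,\qquad\text{that is,}\qquad j_x=\big(J'(\ell)+sb\big)j .
\end{equation}
This linear equation for $j\not\equiv0$ has a continuous coefficient, which proves (1). Since $bj$ and $j$ are integrable, $j$ tends to $0$ at infinity.

(2) Fix a compact subinterval of $(\ell_L,\ell_R)$ outside which $|J'|\ge2\mu$. The inequality $\mathcal K(j,J)\ge J/2-j$ gives $\int_IJ(\ell)dx\le C(A)$. So $\ell$ crosses this subinterval within a length $C(A)$. By \eqref{b} we have $|b|\le C(\eta+\sqrt\eta)$, and hence
\[
\Big|\int_x^y|b|\Big|\le C(A)\big(1+\sqrt{|x-y|}\big).
\]
By \eqref{EL}, $\ln j$ has bounded oscillation on unit intervals. As $\int_Ij=\ell_R-\ell_L$, we get $j\le C(A)$. Integrating \eqref{EL} from $X$ now gives
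\[
\ln j(x)\le-2\mu|x-X|+C(A)\big(1+\sqrt{|x-X|}\big),
\]
and \eqref{tail} follows.

(3) Freeze a competitor $\ell$ in the frame that moves with $\Gamma$, and let $\F_\ell(t)$ be the integral in \eqref{F}. Then
\[
\F_\ell'=\int_Ia\,\partial_Z\eta\cdot(Z_t+\dot\Gamma Z_x)\,dx .
\]
On a bounded time interval $|\F_\ell'|\le C'\sqrt{\F_\ell}$, where $C'$ depends on the solution and on $\Gamma$ but not on $\ell$. So $\sqrt\F$ is locally Lipschitz. If $\F$ and $\Gamma$ are differentiable at $t$ and $\ell$ is a minimizer at that time, then $\F_\ell-\F$ has a minimum at $t$, and $\F'(t)=\F_\ell'(t)$.

Put $\theta=\vartheta-\ell=-\frac1\gamma\ln\pi$. We have
\[
ap_x=\pi_x-\gamma j\pi,\qquad \tilde h_x=-\frac{\gamma j}{as},\qquad J'(\ell)=\frac{\gamma}{as}-s\tilde v .
\]
By \eqref{EL} it follows that $\tilde h_x+j_x=s(b-\tilde v)j$. Using \eqref{eff}, we find
\begin{align*}
a\,\partial_Z\eta\cdot Z_t&=-a\psi p_x-(\pi-1)(h_x+\vartheta_{xx})\\
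&=-\big[(\pi-1)(\psi+\theta_x)\big]_x+\pi_x\theta_x+j\big[\gamma\pi\psi+s\tilde v(\pi-1)-s\pi b\big]+sbj .
\end{align*}
By \eqref{b} and \eqref{EL}, this equals
\[
-\big[(\pi-1)(\psi+\theta_x)-(j-J)\big]_x-\frac{\pi_x^2}{\gamma\pi}-sj\Big[\frac\gamma2a\pi\psi^2+\tilde vH(\pi)\Big],
\]
where $H(\pi)=\pi(\pi^\alpha-1)/\alpha-(\pi-1)$. We have $H\ge0$, because $H(1)=0$ and $H'=(1+\alpha)(\pi^\alpha-1)/\alpha$. We define $-\D$ as the integral of the last two terms. Finally, by \eqref{EL},
\[
a\,\partial_Z\eta\cdot Z_x=\big[a\eta-(j-J)/s\big]_x .
\]
At $x=\Gamma$ we have $J=0$ and $\psi+\theta_x=u-u_\#-j$. Integration over $I$ gives \eqref{dF}.
\end{proof}

The compactness argument in (1) also shows that the set of minimizers is compact for locally uniform convergence and has a closed graph in $t$. We fix a Borel measurable choice of minimizer.

\subsection{Smooth approximate rarefaction wave}
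Given a point $(T_c,x_c)$, we write
\[
t'=t-T_c,\qquad x'=x-x_c .
\]
Following \cite{MN}, we smooth the rarefaction over a large width $1/\sigma$, where $0<\sigma\le1$ will be fixed later. Let $\omega(t',x')$ solve $\omega_t+\omega\omega_x=0$ with initial value
\[
\omega_0(y)=-\frac{c_-+c^*}{2}+\frac{c_--c^*}{2}\tanh(\sigma y).
\]
Define $U^r=(v^r,u^r)$ by $c(v^r)=-\omega$ and $u^r=u_-+\int_{v_-}^{v^r}c$. This is a smooth solution of the Euler equations for $t'\ge0$.

\begin{lemma}\label{rare}
We have $u^r_x>0$ and $|U^r_{xx}|+|U^r_x|^2\le C_0\sigma u^r_x$, with $C_0$ independent of $\sigma$. With constants that depend on $\sigma$,
\begin{gather*}
\|U^r_x\|_\infty+\|U^r_x\|^2+\|U^r_{xx}\|_{L^1}\le\frac C{1+t'},\\
|U^r-U_-|+|U^r_x|\le Ce^{\mu(x'+c_-t')},\qquad |U^r-U^*|+|U^r_x|\le Ce^{-\mu(x'+t')}\quad(x'\ge0).
\end{gather*}
\end{lemma}

\begin{proof}
On the characteristic $x'=y+\omega_0(y)t'$ we have $\omega_x=\omega_0'/(1+t'\omega_0')$ and $\omega_{xx}=\omega_0''/(1+t'\omega_0')^3$. The claims follow because $|\omega_0''|\le2\sigma\omega_0'$, the function $\omega_0''$ changes sign once, and $x'+c^*t'\le y\le x'+c_-t'$.
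\end{proof}

\subsection{Approximate wave pattern}
Before the collision we separate the two shocks by a curve $\Gamma$. We apply Lemma \ref{shock} to $(U_-,U_*)$ on $(-\infty,\Gamma(t))$ and to $(U_*,U_+)$ on $(\Gamma(t),\infty)$. This gives minima $\F_l,\F_r$, dissipations $\D_l,\D_r$, and centers $X_l<\Gamma<X_r$. The curve is affine between consecutive integers and is defined recursively by
\[
\Gamma(0)=\frac N2,\qquad\Gamma(k+1)=\frac{X_l(k)+X_r(k)}2\quad(k=0,1,\dots).
\]
For a large constant $R$, the \emph{approximate collision time} $T_c$ is the first integer $k$ with $X_r(k)-X_l(k)\le R$. We put $x_c=X_r(T_c)$.

On $[0,T_c]$, let $\hat Z=(\hat v,\hat h)$ be the function $S(\ell)$ given by the respective minimizer on each half-line. It is continuous, with value $U_*$ at $\Gamma$. We also set
\[
U^\sharp=U_-+(U_*-U_-)\one_{x>X_l}+(U_+-U_*)\one_{x>X_r}.
\]
On $[T_c,\infty)$ we apply Lemma \ref{shock} to $(U^*,U_+)$ on the fixed half-line $(x_c,\infty)$. This gives a minimum $\F_2$ and a minimizer $\ell$ with center $X_2$. We extend $\ell$ by $\ln v^*$ for $x<x_c$, write $S(\ell)=(\tilde v,\tilde h)$, and set
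\[
\hat Z=\Big(\frac{v^r\tilde v}{v^*},\ u^r+\tilde h-u^*\Big),\qquad U^\sharp=U^r+(U_+-U^*)\one_{x>X_2}.
\]
Statements on $[0,T_c]$ refer to the first pattern, and statements on $[T_c,\infty)$ to the second. In both cases we write $\hat\theta=\ln(v/\hat v)$.

\section{Uniform Estimates}\label{s3}

Put
\[
\delta=\tfrac14\min\{c_--s_l,\ s_l-c_*,\ c_*-s_r,\ s_r-c_+,\ c^*-s_2,\ s_2-c_+\}>0.
\]

\begin{proposition}[Entropy estimates before and after collision]\label{P1}
There are $R$, $\sigma$ and $N_0$ such that, for $N\ge N_0$, the time $T_c$ is finite and $\F_l,\F_r,\F_2\le C$. On each of the intervals $[0,T_c]$ and $[T_c,\infty)$,
\begin{gather}
C^{-1}\le v\le C,\qquad|u|+|h|+\|v_x\|+\|u_x\|\le C,\label{bd}\\
\|Z-U^\sharp\|+\|U-U^\sharp\|\le C,\label{L2}\\
\|\hat\theta_x\|^2+\|\hat\theta\|_\infty^4\le m(t),\qquad\int m(t)\,dt\le C,\label{diss}\\
|X_i(t_2)-X_i(t_1)-s_i(t_2-t_1)|\le\delta|t_2-t_1|+C\qquad(i=l,r\text{ or }i=2).\label{speed}
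\end{gather}
On $[0,T_c]$, with $f_*$ the flux in \eqref{dF} for the state $U_*$,
\begin{equation}\label{flux}
\Big|\int_0^tf_*\Big|\le C,\qquad\min\{\Gamma-X_l,\ X_r-\Gamma\}\ge\delta(T_c-t)-C .
\end{equation}
After the approximate collision time,
\begin{equation}\label{good}
\int_{T_c}^\infty\!\int_\R u^r_x\,p(v|v^r)\,dx\,dt\le C .
\end{equation}
\end{proposition}

Applying \eqref{L2} at $t=0$, and to both patterns at $t=T_c$, we see that
\begin{equation}\label{start}
|X_l(0)|+|X_r(0)-N|+|X_2(T_c)-x_c|\le C .
\end{equation}

\begin{proposition}[Shock positions]\label{P2}
In the setting of Proposition \ref{P1},
\begin{align}
|X_l(t)-s_lt|+|X_r(t)-N-s_rt|&\le C\qquad(0\le t\le T_c),\label{pos1}\\
|X_2(t)-x_c-s_2t'+\kappa\ln(1+t')|&\le C\qquad(t\ge T_c).\label{pos2}
\end{align}
\end{proposition}

\section{Proof of the Main Theorem}\label{s4}

Take $\eps_0=1/N_0$. The pointwise bounds are contained in \eqref{bd}. Since $0<X_r(T_c)-X_l(T_c)\le R$, \eqref{pos1} gives
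\begin{equation}\label{coll}
|T_c-Nt_0|+|x_c-Nx_0|\le C .
\end{equation}
Let $\tilde I(t)=\eps^{-1}I^\eps(\eps t)$. We claim that
\begin{equation}\label{sharp}
\big\|U^\sharp(t)-U^E(t)-(U_+-U^*)\one_{\tilde I(t)}\big\|_{L^1}\le C\qquad(t\ge0).
\end{equation}
For $t\le\min\{T_c,Nt_0\}$ this follows from \eqref{pos1}. For $t$ between $T_c$ and $Nt_0$ we have $|\tilde I|\le C$, and both $U^\sharp$ and $U^E$ are within $L^1$ distance $C$ of the step from $U_-$ to $U_+$ at $x_c$.

Let $t\ge\max\{T_c,Nt_0\}$. By \eqref{pos2} and \eqref{coll}, $X_2(t)$ is within distance $C$ of the left end point of $\tilde I(t)$. The smooth and the centered rarefaction take the characteristic speed $\omega\in(-c_-,-c^*)$ at the points
\[
x_c+\omega_0^{-1}(\omega)+\omega(t-T_c)\qquad\text{and}\qquad Nx_0+\omega(t-Nt_0).
\]
These points differ by at most $C+|\omega_0^{-1}(\omega)|$, which is integrable in $\omega$. So the two rarefactions are within $L^1$ distance $C$, and \eqref{sharp} is proved.

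By \eqref{bd}, \eqref{L2} and \eqref{sharp}, the function $U-U^E-(U_+-U^*)\one_{\tilde I}$ is bounded in $L^2\cap L^\infty$. In the original variables this is \eqref{expansion}. The upper bound in \eqref{rate} and the limit \eqref{limit} follow from the triangle inequality.

We prove the lower bound in the original variables, for any $q\ge1$. By \eqref{expansion} with $q=2$,
\[
\|U^\eps-U^E\|_{L^1(I^\eps)}\ge|U_+-U^*|\,|I^\eps|-C\sqrt{\eps|I^\eps|}.
\]
If $|I^\eps|/\eps$ exceeds a large constant, H\"older's inequality gives $\|U^\eps-U^E\|_{L^q}\ge C^{-1}|I^\eps|^{1/q}$, as required. Otherwise it suffices to bound the error from below by $C^{-1}\eps^{1/q}$. The function $v^E(t,\cdot)$ is nondecreasing and has a jump of size at least $C^{-1}$. On the other hand $|v^\eps_x|\le C/\eps$, by \eqref{bd} and $\vartheta_x=u-h$. So $|v^\eps-v^E|\ge C^{-1}$ on an interval of length $\eps/C$ on one side of the jump. This proves Theorem \ref{main}. \qed

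\section{Proof of the Entropy Estimates in Proposition \ref{P1}}\label{s5}

\subsection{Pointwise bounds and shock speeds}
Put
\[
\hat\pi=\frac{p(v)}{p(\hat v)},\qquad D(t)=\int_\R\frac{\hat\pi_x^2}{\hat\pi}\,dx,\qquad g=\min\big\{1,|\sqrt{\hat\pi}-1|\big\}.
\]
The values of $\hat Z$ lie in a compact subset of $(0,\infty)\times\R$ determined by the three states. Hence $g^2\le C\eta(Z|\hat Z)$. Since $\|g_x\|^2\le D$, we get
\begin{equation}\label{g}
\|g\|_\infty^4\le CD\int_\R\eta(Z|\hat Z)\,dx .
\end{equation}

\begin{lemma}\label{point}
Suppose that $\int\eta(Z|\hat Z)dx+\|\hat Z_x\|+\int_0^tD\le A$ for $0\le t\le T$. Then \eqref{bd} and \eqref{diss} hold on $[0,T]$, with constants that depend on $A$ but not on $T$ or $N$.
\end{lemma}

\begin{proof}
The sets $\{\hat\pi>4\}$ and $\{|\hat\theta|>1\}$ have measure at most $C$. Integrating $(\sqrt{\hat\pi})_x$ over the first one gives $\sqrt{\hat\pi}\le2+C\sqrt D$. Since $p=p(\hat v)\hat\pi$, we obtain
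\begin{equation}\label{pD}
\|1/v\|_\infty+\|p_x\|\le C(1+D).
\end{equation}
If $D(t_1)$ is below a small constant, then $g\le\frac12$ by \eqref{g}, and so $\|\vartheta_x(t_1)\|\le C$. This bound also holds at $t_1=0$. As $\int D\le A$, for each $t\le T$ there is such a time $t_1$ with $t-C\le t_1\le(t-1)_+$.

Put $\bar u=\hat h(t_1,\cdot)$, so that $\|(u-\bar u)(t_1)\|+\|(h-\bar u)(t_1)\|\le C$. By the momentum equation and \eqref{pD},
\begin{align*}
\frac12\frac d{dt}\|u-\bar u\|^2+\int\frac{u_x^2}v&=\int\frac{\bar u_xu_x}v-\int p_x(u-\bar u)\\
&\le\frac12\int\frac{u_x^2}v+C(1+D)(1+\|u-\bar u\|).
\end{align*}
Also $\|h_t\|=\|p_x\|\le C(1+D)$. Hence
\[
\|u-\bar u\|+\|h-\bar u\|+\int_{t_1}^t\!\int\frac{u_x^2}v\le C
\]
at time $t$. In particular $\|\vartheta_x\|=\|u-h\|\le C$, and so $\|\hat\theta_x\|\le C$. As $\{|\hat\theta|>1\}$ has bounded measure, $\hat\theta$ is bounded. This gives the bounds on $v$ and $\|v_x\|$, and \eqref{diss} with $m=CD$.

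Next multiply the momentum equation by $-u_{xx}$ and use $\|u_x\|_\infty^2\le\|u_x\|\|u_{xx}\|$. This gives $\frac d{dt}\|u_x\|^2\le C(1+\|u_x\|^2)$. Since $\|u_x(0)\|\le M$ and $\int_{(t-1)_+}^t\|u_x\|^2\le C$, we get $\|u_x\|\le C$. Hence $|u|\le C$. Finally $|h|\le C$ by the last equation in \eqref{eff}.
\end{proof}

\begin{lemma}\label{sp}
Suppose that \eqref{bd} and \eqref{L2} hold on a subinterval of $[0,T_c]$ or of $[T_c,\infty)$. Then on this subinterval
\begin{equation}\label{crude}
|X_i(t_2)-X_i(t_1)|\le C_1(1+|t_2-t_1|).
\end{equation}
Moreover \eqref{speed} holds there, provided in the first case that $X_r-X_l\ge R_1$ throughout. The constants, including $C_1$ and $R_1$, depend only on the states and on the constants in \eqref{bd} and \eqref{L2}.
\end{lemma}

\begin{proof}
We have $\|v_t\|+\|v^r_t\|\le C$. By \eqref{L2}, the step function in $v^\sharp$ changes by at most $C$ in $L^2$ during a unit of time. This gives \eqref{crude}.

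Let $\Delta\ge1$. Choose a cutoff $\chi$ with $|\chi'|\le C/\Delta$ that equals $1$ for $|x-X_i(t_1)|\le2C_1\Delta$ and vanishes for $|x-X_i(t_1)|\ge3C_1\Delta$. During $[t_1,t_1+\Delta]$ the point $X_i$ stays where $\chi=1$. If $R_1=6C_1\Delta$, the other shock stays outside the support of $\chi$.

Let $(v^0,u^0)$ be $U^r$ if $i=2$, and the left state of the shock otherwise. Integrate $(v-v^0)_t=(u-u^0)_x$ against $\chi$ over $[t_1,t_1+\Delta]\times\R$. By \eqref{L2}, replacing $U$ by $U^\sharp$ costs at most $C(\|\chi\|+\Delta\|\chi'\|)\le C\sqrt\Delta$. The Rankine-Hugoniot condition then gives
\[
|X_i(t_1+\Delta)-X_i(t_1)-s_i\Delta|\le C\sqrt\Delta .
\]
Fix $\Delta$ so that the right side is at most $\delta\Delta$. Iterating, and using \eqref{crude} for the last step, we get \eqref{speed}.
\end{proof}

\subsection{Estimates before collision}
Use competitors that rise affinely on $[0,1]$ and on $[N,N+1]$. They show that $\F_l(0)+\F_r(0)\le A-2$ for $N\ge4$, with $A$ independent of $N$ and $R$. The function
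\[
\mathcal E(t)=\F_l(t)+\F_r(t)+\int_0^t(\D_l+\D_r)
\]
is continuous by Lemma \ref{shock}. Suppose that $\mathcal E\le A$ on $[0,T]$, where $T\le T_c$ is finite. Until $R$ is fixed, the constants below depend on $A$ but not on $R$.

We have $D\le\gamma(\D_l+\D_r)$. So \eqref{tail} and Lemma \ref{point} give \eqref{bd}--\eqref{diss} on $[0,T]$. In particular $X_l(0)=O(1)$ and $X_r(0)=N+O(1)$, and $T_c\ge1$ if $N\ge R+C$. By \eqref{crude} and the definitions of $\Gamma$ and $T_c$,
\[
|\dot\Gamma|+\Big|\Gamma-\frac{X_l+X_r}2\Big|\le C,\qquad X_r-X_l\ge R-C\qquad\text{on }[0,T].
\]
For large $R$, Lemma \ref{sp} gives \eqref{speed}. Since $s_l-s_r\ge8\delta$, we deduce
\begin{equation}\label{gap}
X_r(t)-X_l(t)\ge R-C+6\delta(T-t)\qquad(0\le t\le T).
\end{equation}
Now add the two identities \eqref{dF}. The fluxes $f_*$ cancel. By \eqref{tail} and \eqref{gap}, the remaining boundary terms are at most $Ce^{-\mu R/2-3\mu\delta(T-t)}$. Hence $\mathcal E\le A-2+Ce^{-\mu R/2}$ on $[0,T]$.

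Fix $R$ so large that this is at most $A-1$, and then fix $N_0$. By continuity, $\mathcal E\le A-1$ up to $T_c$. Taking $t=0$ in \eqref{gap} shows that $T_c$ is finite. Taking $T=T_c$ gives the second inequality in \eqref{flux}. The first follows by integrating \eqref{dF} for $\F_r$.

\subsection{Estimates after collision}
Define
\[
\mathcal G(t)=\F_2(t)+\frac1{p^*}\int_\R\big[\eta(Z|U^r)-\one_{x>x_c}\,\eta(Z|U^*)\big]dx .
\]
At $T_c$ the bounds \eqref{bd} hold, and $Z$ is within $L^2$ distance $C$ of the step from $U_-$ to $U_+$ at $x_c$. So $\mathcal G(T_c)\le C$.

For $x>x_c$ the integrand equals
\[
(p(v^r)-p^*)v-(u^r-u^*)h+O(|U^r-U^*|),
\]
and $p(v^r)\ge p^*$. By Lemma \ref{rare}, its integral over this half-line is at least $-C-C\sqrt{\F_2}$. On the same half-line $\eta(Z|\hat Z)\le C\eta(Z|S(\ell))+C|U^r-U^*|^2$. Therefore
\begin{equation}\label{coer}
1+\F_2+\int_\R\eta(Z|\hat Z)\,dx\le C(\mathcal G+C).
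\end{equation}

Let $\pi=e^{\gamma\ell}p$ on all of $\R$, and let $\beta=p(v^r)/p^*\ge1$. We use \eqref{dF} with $\dot\Gamma=0$, and \eqref{re} with $\bar U=U^r$ and $\bar U=U^*$. The fluxes at $x_c$ cancel, and the boundary term $-\pi j$ is negative. For $x<x_c$ we have $p_x\vartheta_x/p^*=-\pi_x^2/(\gamma\pi)$. Hence
\[
\mathcal G'\le-\int_\R\frac{\pi_x^2}{\gamma\pi}-\frac1{p^*}\int_\R u^r_x\,p(v|v^r)-\int_\R\beta_x\vartheta_x .
\]
Insert $\pi=\beta\hat\pi$ and $\vartheta=\ell-\frac1\gamma\ln\pi$, and integrate by parts. We obtain
\begin{equation}\label{dG}
\begin{aligned}
&\mathcal G'+\frac D\gamma+\frac1{p^*}\int u^r_x\,p(v|v^r)\\
&\qquad\le\frac1\gamma\int\Big[\beta_{xx}\big(2(\hat\pi-1)-\ln\hat\pi\big)-\frac{\beta_x^2}\beta(\hat\pi-1)\Big]-\int\beta_x\ell_x .
\end{aligned}
\end{equation}
The last term is $O(e^{-\mu t'})$, because $\ell_x$ has bounded mass and vanishes for $x<x_c$.

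Where $v\notin[v_-/2,2v_+]$ we have $|\hat\pi-1|+|\ln\hat\pi|\le Cp(v|v^r)$. Everywhere we have $|\beta_{xx}|+\beta_x^2\le C\sigma u^r_x$. These two constants do not depend on $\sigma$. We fix $\sigma$ so small that this part of the first integral on the right is at most $\frac1{2p^*}\int u^r_xp(v|v^r)$. The remaining part is at most $C\|g\|_\infty/(1+t')$ by Lemma \ref{rare}. Now \eqref{g}, \eqref{coer} and Young's inequality give
\[
\mathcal G'+\frac D{2\gamma}+\frac1{2p^*}\int u^r_x\,p(v|v^r)\le C(1+t')^{-\frac43}(\mathcal G+C)^{\frac13}.
\]
Thus $\mathcal G$ and $\int D\,dt$ are bounded, and \eqref{good} holds. By \eqref{coer} and \eqref{tail}, Lemma \ref{point} applies on every interval $[0,T]$. This gives \eqref{bd}--\eqref{diss}, and Lemma \ref{sp} gives \eqref{speed}. Proposition \ref{P1} is proved. \qed

\section{Proof of the Estimates on the Shock Positions in Proposition \ref{P2}}\label{s6}

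\subsection{Anti-derivative variables}
Define
\begin{equation}\label{V}
\begin{gathered}
V_-(t,x)=\int_{-\infty}^x(Z(0,y)-U_-)\,dy+\int_0^t(u-u_-,\ p_--p)(\cdot,x),\\
V_*=V_--(x-s_lt)(U_*-U_-),\qquad V_+=V_*-(x-N-s_rt)(U_+-U_*).
\end{gathered}
\end{equation}
By \eqref{eff} and the Rankine-Hugoniot conditions, $V_\#=(\Phi_\#,\Psi_\#)$ satisfies
\[
\partial_xV_\#=Z-U_\#,\qquad\partial_tV_\#=(u-u_\#,\ p_\#-p)\qquad(\#=-,*,+).
\]
Also $V_-\to0$ as $x\to-\infty$.

The shocks divide the line into regions. On $[0,T_c]$ these are
\[
\Omega_-=(-\infty,X_l],\qquad\Omega_*=[X_l,X_r],\qquad\Omega_+=[X_r,\infty),
\]
and on $[T_c,\infty)$ they are $\Omega^r=(-\infty,X_2]$ and $\Omega_+=[X_2,\infty)$. By \eqref{data}, \eqref{start} and $h=u-\vartheta_x$, each $V_\#$ is bounded on $\Omega_\#$ at $t=0$.

Let $\Omega=\Omega(t)$ be one of the five regions, and let $\bar U$ be its background, $U_\#$ or $U^r$. In this section $c=c(\bar v)$. For a sign $\iota=\pm1$, with $\iota=1$ in the case of $\Omega^r$, put
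\begin{gather*}
\phi=v-\bar v,\qquad\psi=h-\bar u,\qquad\theta=\ln(v/\bar v),\qquad\eta=\eta(Z|\bar U),\\
w=\psi-\iota c\phi,\qquad z=\psi+\iota c\phi,\qquad\Lc=\partial_t+\iota c\,\partial_x,\qquad\nu=\frac1{2\bar v}.
\end{gather*}
Thus $w$ is the component that travels with speed $\iota c$. The functions $\phi,\psi,\theta,\theta_x$ are bounded on $\R$, and $\int_{\Omega(t)}\eta\le C$. Define
\[
W=c_\#^{-1/2}(\Psi_\#-\iota c_\#\Phi_\#)\quad\text{for }\Omega_\#,\qquad W=\int_{-\infty}^xc^{-1/2}w\,dy\quad\text{for }\Omega^r .
\]
The last integral converges as an improper integral, because $V_-\to0$ and $U^r\to U_-$ exponentially at $-\infty$. In all cases
\begin{equation}\label{W}
W_x=c^{-1/2}w,\qquad W_t=-c^{-1/2}(p-\bar p)-\iota c^{1/2}(u-\bar u)+\Sigma,
\end{equation}
where $\Sigma=0$ for a constant background, and for $\Omega^r$
\[
\Sigma(t,x)=\int_{-\infty}^x\big[(c^{-1/2})_y\,p(v|\bar v)+(c^{1/2})_y\,\vartheta_y\big]dy .
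\]
To check \eqref{W} for $\Omega^r$, differentiate in $x$ and use $c_t=cc_x$ and $(c^{1/2})_x=-c\,(c^{-1/2})_x$.

We also need an anti-derivative of the entropy:
\[
E=\int_{-\infty}^x\eta\quad(\Omega_-,\Omega^r),\qquad E=-\int_x^\infty\eta\quad(\Omega_+),\qquad E=\int_{\Gamma(t)}^x\eta-p_*\int_0^tf_*\quad(\Omega_*).
\]
It is bounded on $\Omega(t)$. For $\Omega_*$ this uses \eqref{flux}.

All errors will be bounded by the function
\[
\er(t,x)=m(t)+e^{-\mu\delta|t-T_c|}+e^{-\mu d(t,x)}+n(t,x).
\]
Here $d(t,x)$ is the distance from $x$ to $\R\setminus\Omega(t)$. We take $n=0$ for a constant background, and
\[
n=\min\big\{(1+t')^{-1},\ e^{\mu(x'+c_-t')}\big\}\qquad\text{for }\Omega^r.
\]
By Lemma \ref{rare} and \eqref{tail},
\begin{equation}\label{err}
\sup_{y\le x}\big(|\bar U_x|+|\bar U_{xx}|\big)(t,y)\le Cn(t,x),\qquad|\theta-\hat\theta|+|\theta_x-\hat\theta_x|\le Ce^{-\mu d}.
\end{equation}
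The right side of \eqref{re} and the integrand of $\Sigma$ are both $O(|\bar U_x|\phi^2+|\bar U_x|^2+\theta_x^2)$. Integrate this bound over the interval in the definition of $E$. If $x\in\Omega(t)$, the result is $O(\er)$ by \eqref{diss}, \eqref{flux} and \eqref{err}. If $x\notin\Omega(t)$, it is $O(1)$ by \eqref{bd}, and there $\er\ge1$. So on the whole line
\begin{equation}\label{WE}
\begin{aligned}
\Lc W&=-c^{-1/2}p(v|\bar v)-\iota c^{1/2}\theta_x+O(\er),\\
E_t&=-(p-\bar p)(\psi+\theta_x)+O(\er),\qquad E_x=\eta .
\end{aligned}
\end{equation}

\subsection{Reduction to a scalar inequality}

\begin{lemma}\label{HJ}
After decreasing $\mu$, the following holds for each choice of the sign $\pm$. There are functions $G$ and $\Theta$ such that, for a.e.\ $t$,
\begin{equation}\label{hj}
\Lc G\le\nu G_{xx}+CG_x^2+\Theta_{xx}+C\er,\qquad\Theta^4+\Theta_x^2\le C\min\{1,\er\}.
\end{equation}
Moreover $|G_x|\le C$ on $\R$, and $|G\mp W|\le C$ on $\Omega(t)$.
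\end{lemma}

\begin{proof}
\textbf{Step 1: Removal of the cross diffusion.} We have
\[
\phi_t=(\psi+\theta_x)_x+O(n),\qquad\phi_x=v\theta_x+O(n),
\]
and hence $\theta_x=2\nu\phi_x+O(|\phi||\theta_x|+n)$. Put $\tilde W=W+\nu c^{-1/2}\phi$. By \eqref{WE},
\[
\Lc\tilde W=\nu c^{-1/2}(w_x+\theta_{xx})+O(\eta+\theta_x^2+\er).
\]
Since $\tilde W_{xx}=c^{-1/2}(w_x+\nu\phi_{xx})+O(n)$, this can be written as
\begin{equation}\label{tW}
\Lc\tilde W=\nu\tilde W_{xx}+\big[\nu c^{-1/2}(\theta-\nu\phi)\big]_{xx}+O(\eta+\theta_x^2+\er).
\end{equation}
Next, $\eta=\frac12(\psi^2+c^2\phi^2)+O(|\phi|^3)$ and $p-\bar p=-c^2\phi+O(\phi^2)$. So \eqref{WE} gives
\begin{equation}\label{LE}
\Lc E=\frac{\iota c}2z^2+O\big(|\phi|\eta+|\phi||\theta_x|+\er\big).
\end{equation}

\textbf{Step 2: Averaging.} Let $1\le B\le L$ be large constants, and let $\av f$ be the convolution in $x$ of $f$ with $\frac1{2L}e^{-|x|/L}$. In the rest of this proof $C$ is independent of $B$ and $L$, while $C'$ may depend on them.

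Decrease $\mu$ so that $\mu L\le\frac12$. This only increases $\er$. Since $\er(t,x+y)\le e^{\mu|y|}\er(t,x)$, we have $\av\er\le C\er$. By \eqref{err}, if $k$ is a smooth function of $\bar v$ and $|f|\le C$, then
\[
|\av{kf}-k\av f|+|\av{kf_x}-k\av f_x|\le C'n .
\]
By \eqref{diss}, \eqref{err} and $\int_{\Omega(t)}\eta\le C$,
\begin{equation}\label{avg}
\theta^4+\av{\theta_x^2}+\av{\phi_x^2}\le C\er,\qquad\av\eta\le\frac CL+C\er,\qquad|\av\eta_x|\le\frac{\av\eta}L .
\end{equation}
Also $|\phi|\eta+|\phi||\theta_x|\le C\eta/L+C'(\theta^4+\theta_x^2)$. Define
\[
G=\pm\av{\tilde W}-\iota B\av E,\qquad\Theta=\pm\big\langle\nu c^{-1/2}(\theta-\nu\phi)\big\rangle .
\]
The stated bounds on $\Theta$, $G_x$ and $G\mp W$ follow from \eqref{avg} and the boundedness of $\tilde W_x$ and $E_x$. Averaging \eqref{tW} and \eqref{LE}, and using $B\le L$, we get
\begin{equation}\label{LG}
\Lc G\le\nu G_{xx}+\Theta_{xx}+C\av\eta-\frac{Bc}2\av{z^2}+C'\er .
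\end{equation}

\textbf{Step 3: Control of the entropy.} The Poincar\'e inequality for the exponential kernel reads $\av{\phi^2}\le\av\phi^2+4L^2\av{\phi_x^2}$. Since $\eta\le C(\phi^2+z^2)$ and $2\iota c\phi=z-w$, it gives
\[
\av\eta\le C\av w^2+C\av{z^2}+C'\er .
\]
On the other hand $|G_x\mp c^{-1/2}\av w+\iota B\av\eta|\le C'\sqrt\er$. By \eqref{avg},
\[
\av w^2\le CG_x^2+CB^2\av\eta^2+C'\er\le CG_x^2+\frac{CB^2}L\av\eta+C'\er .
\]
If $L/B^2$ is large, these two inequalities give $\av\eta\le CG_x^2+C\av{z^2}+C'\er$. Insert this into \eqref{LG}. Choosing first $B$ and then $L$ large, we obtain \eqref{hj}.
\end{proof}

\subsection{Pointwise estimates along characteristics}
Let $t_1$ be $0$ before the approximate collision time and $T_c$ after it. Fix $t_2\ge t_1$ in the same time interval, and $x_2\in\Omega(t_2)$. Let $\xi(t)$ solve $\dot\xi=\iota c(t,\xi)$ with $\xi(t_2)=x_2$. For $t_1\le t\le t_2$ put
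\[
\tau=t_2-t,\qquad\mathcal C(t)=\{x:\ |x-\xi(t)|\le\delta(1+\tau)\}.
\]

\begin{lemma}\label{max}
Suppose that $|W|\le C$ on $\Omega(t_1)$. Then $|W(t_2,x_2)|\le C$, with a new constant independent of $t_2$, $x_2$ and $N$, in each of the following cases.
\begin{enumerate}
\item[(a)] $(\Omega,\iota)$ is one of $(\Omega_-,1)$, $(\Omega_*,1)$, $(\Omega_+,\pm1)$, $(\Omega^r,1)$.
\item[(b)] $(\Omega,\iota)=(\Omega_*,-1)$, and $|X_r(t)-\xi_r(t)|+|W(t,\xi_r(t))|\le C$ on $[0,T_c]$, where $\xi_r(t)=N+s_rt$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The errors in the cone.} In case (a) the characteristics enter every adjacent shock with relative speed at least $4\delta$. By \eqref{speed}, the points of $\mathcal C(t)$ are within distance $C$ of $\Omega(t)$ and satisfy $d\ge2\delta\tau-C$.

For $\Omega^r$ we must also bound $n$. Put $T=t_2-T_c$. On $\mathcal C(t)$ we have $x\le X_2(t)-2\delta\tau+C$. By \eqref{speed}, \eqref{start} and $s_2+3\delta\le c_-$, this gives
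\[
x'+c_-t'\le2c_-t'-2\delta T+C.
\]
So $n\le Ce^{-\mu\delta T}$ for $t'\le\delta T/(2c_-)$, and $n\le C/(1+T)$ afterwards.

In case (b) the cone separates from the left shock in the same way, but it crosses the right one. We then replace $\mathcal C(t)$ by $\mathcal C(t)\cap\{x\le\xi_r(t)\}$. We may assume $x_2\le\xi_r(t_2)-\delta$, since $W_x$ is bounded. In both cases we obtain, on $\mathcal C(t)$,
\begin{equation}\label{cone}
\er\le m_1(t)+r(t,x),\qquad\int_{t_1}^{t_2}m_1\le C,
\end{equation}
with $r=0$ in case (a) and $r=Ce^{-\mu(\xi_r-x)}$ in case (b). There we also have $|c_x|+|\nu_x|+|\nu_{xx}|\le Cm_1$.

Let $G,\Theta$ be given by Lemma \ref{HJ}. Since $W_x$ is bounded in $L^2(\Omega(t))$,
\begin{equation}\label{hold}
|G(t,x)-G(t,\tilde x)|\le C\sqrt{1+|x-\tilde x|}
\end{equation}
for $x,\tilde x$ within bounded distance of $\Omega(t)$.

\textbf{Step 2: A Gaussian estimate.} Put $F=e^{KG}$. For a large constant $K$, \eqref{hj} gives
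\begin{equation}\label{LF}
\Lc F\le\nu F_{xx}-FG_x^2+KF\Theta_{xx}+C\er F .
\end{equation}
Let $\rho=\lambda^{-1/2}\exp(-(x-\xi)^2/2\lambda)$, where the variance $\lambda(t)$ solves
\[
-\tfrac12\dot\lambda=\nu(t,\xi(t))+\zeta,\qquad\zeta=C_2\big(m_1^{1/4}+m_1\lambda\big),\qquad\lambda(t_2)=1 .
\]
We have $\lambda\ge(1+\tau)/C$. So $y=(x-\xi)/\lambda$ is bounded on $\mathcal C(t)$, independently of the constant $C_2$. Also
\[
\rho_x=-y\rho,\qquad\rho_{xx}=(y^2-\lambda^{-1})\rho,\qquad\rho_t=-\dot\xi\rho_x+\tfrac12\dot\lambda\rho_{xx}.
\]
On $\mathcal C(t)$, the coefficients $c$ and $\nu$ differ from their values at $\xi$ by at most $Cm_1\lambda|y|$. Hence
\[
\rho_t+(\iota c\rho)_x+(\nu\rho)_{xx}\le\Big[(Cm_1\lambda-\zeta)y^2+\frac\zeta\lambda+Cm_1\Big]\rho .
\]
Two integrations by parts over $\mathcal C(t)$ give, up to boundary terms,
\begin{align*}
K\int\rho F\Theta_{xx}&=K\int F\big[\rho_{xx}\Theta+K\rho_xG_x\Theta-K\rho G_x\Theta_x\big]\\
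&\le\int\rho FG_x^2+C\int\rho F\big[|\Theta|(y^2+\lambda^{-1})+\Theta_x^2\big].
\end{align*}
By \eqref{hj} and \eqref{cone}, $|\Theta|\le C(m_1^{1/4}+r^{1/4})$. We fix $C_2$ so large that $\zeta y^2$ absorbs the terms $C(m_1^{1/4}+m_1\lambda)y^2$. Then \eqref{LF} shows that $\mathcal I(t)=\int_{\mathcal C(t)}\rho F\,dx$ satisfies
\begin{equation}\label{dI}
\mathcal I'\le C\Big(m_1+\frac{m_1^{1/4}}{1+\tau}\Big)\mathcal I+C\int_{\mathcal C(t)}r^{1/4}\rho F\,dx+C\sum_{x\in\partial\mathcal C(t)}\rho F .
\end{equation}
For the boundary terms we used that $G_x,\Theta,\Theta_x,y$ and the speeds of the end points are bounded. The coefficient of $\mathcal I$ has a bounded time integral, by H\"older's inequality. Gronwall's inequality gives $\lambda\le C(1+\tau)$.

\textbf{Step 3: The remaining terms.} At the points $\xi\pm\delta(1+\tau)$ we have $\rho\le Ce^{-\tau/C}$. If $\mathcal C(t)$ has not been cut, then $\int_{\mathcal C(t)}\rho\ge C^{-1}$, and \eqref{hold} gives $F\le Ce^{C\sqrt{1+\tau}}\mathcal I$ on $\mathcal C(t)$. The last term in \eqref{dI} is then at most $Ce^{-\tau/C}\mathcal I$. This covers case (a).

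In case (b), the hypothesis and \eqref{hold} give $F\le e^{C\sqrt{1+\xi_r-x}}$ on $\mathcal C(t)$. Hence $r^{1/4}F\le Ce^{-\mu(\xi_r-x)/8}$. If $\mathcal C(t)$ has been cut and is not empty, its end points contribute at most $Ce^{-\tau/C}+C\rho(t,\xi_r)$. Finally,
\[
\rho(t,\xi_r)+\int_\R e^{-\mu|\xi_r-x|/8}\rho\,dx\le\frac C{\sqrt{1+\tau}}\exp\Big(-\frac{|\xi_r-\xi|}{C\sqrt{1+\tau}}\Big).
\]
Here $\xi_r-\xi=(s_r+c_*)(\tau_0-\tau)$ for some $\tau_0\ge0$. The integral of the right side over $\tau\ge0$ is bounded independently of $\tau_0$. To see this, treat $[\tau_0/2,2\tau_0]$ separately, and use $|\tau-\tau_0|\ge\tau/2$ elsewhere.

In both cases Gronwall's inequality gives $\mathcal I(t_2)\le C(\mathcal I(t_1)+1)\le C$. Since $G_x$ is bounded, $G(t_2,x_2)\le C$. This holds for both signs in Lemma \ref{HJ}, which proves the lemma.
\end{proof}

\subsection{Shock positions before collision}
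By Lemma \ref{max}(a), on $[0,T_c]$ we have
\[
|\Psi_--c_-\Phi_-|\le C\ \text{ on }\Omega_-,\qquad|\Psi_*-c_*\Phi_*|\le C\ \text{ on }\Omega_*,\qquad|V_+|\le C\ \text{ on }\Omega_+ .
\]
At $x=X_r$, \eqref{V} gives $V_*-V_+=(X_r-N-s_rt)(U_+-U_*)$. Apply the linear form $(\Phi,\Psi)\mapsto\Psi-c_*\Phi$. The left side becomes bounded, and $U_+-U_*$ is mapped to $-(s_r+c_*)(v_+-v_*)\ne0$. Thus $X_r=N+s_rt+O(1)$.

It follows that $V_*$ is bounded along $x=N+s_rt$. By Lemma \ref{max}(b), $V_*$ is bounded on $\Omega_*$. At $x=X_l$ we have $V_--V_*=(X_l-s_lt)(U_*-U_-)$. Applying $(\Phi,\Psi)\mapsto\Psi-c_-\Phi$ gives $X_l=s_lt+O(1)$ in the same way. This proves \eqref{pos1}.

\subsection{Shock position after collision}
Let $W$ now be the anti-derivative for $\Omega^r$. By Lemma \ref{rare} and \eqref{start}, at $t=T_c$ it differs from $c_-^{-1/2}(\Psi_--c_-\Phi_-)$ by $O(1)$ on $\Omega^r$. The points $X_l,X_r,X_2$ are then within distance $C$ of each other. So $W$ is bounded on $\Omega^r(T_c)$, and $V_+$ is bounded on $[X_2(T_c),\infty)$. Lemma \ref{max}(a) gives
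\begin{equation}\label{atX}
|W(t,X_2(t))|+|V_+(t,X_2(t))|\le C\qquad(t\ge T_c).
\end{equation}

Put $(\Phi^*,\Psi^*)=V_++(x'-s_2t')(U_+-U^*)$. Its $x$-derivative is $Z-U^*$, and its $t$-derivative is $(u-u^*,p^*-p)$. Let
\[
Y=W-(c^*)^{-1/2}(\Psi^*-c^*\Phi^*).
\]
Then $Y(T_c,x_c)=O(1)$. By \eqref{W} and Lemma \ref{rare},
\[
|Y_x|\le Ce^{-\mu x'}\quad(x\ge x_c),\qquad Y_t(t,x_c)=\Sigma(t,\infty)+O(e^{-\mu t'}).
\]
We evaluate $Y$ at $x=X_2(t)>x_c$ and use \eqref{atX}. This gives
\begin{equation}\label{drift}
\frac{(s_2+c^*)(v_+-v^*)}{\sqrt{c^*}}\,\big(X_2(t)-x_c-s_2t'\big)=\int_{T_c}^t\Sigma(\cdot,\infty)+O(1).
\end{equation}

It remains to compute the integral. Since $\vartheta=\ln v^r+\hat\theta+\ell-\ln v^*$,
\[
\Sigma(t,\infty)=\int(c^{1/2})_x(\ln v^r)_x+\int(c^{-1/2})_x\,p(v|v^r)-\int(c^{1/2})_{xx}\hat\theta+\int(c^{1/2})_x\ell_x .
\]
The last three terms have bounded time integrals. The first of them is controlled by \eqref{good}. The second is $O(m^{1/4}/(1+t'))$ by \eqref{diss} and Lemma \ref{rare}. The third is $O(e^{-\mu t'})$.

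In the main term, $c=-\omega$ and $(\ln v^r)_x=-\frac2{\gamma+1}c_x/c$. Changing to the characteristic variable $y$, we get
\[
\int(c^{1/2})_x(\ln v^r)_x\,dx=-\frac1{\gamma+1}\int_\R|\omega_0|^{-\frac32}\frac{(\omega_0')^2}{1+t'\omega_0'}\,dy .
\]
Its integral over $[T_c,t]$ is
\[
-\frac1{\gamma+1}\int_\R|\omega_0|^{-\frac32}\,\omega_0'\ln(1+t'\omega_0')\,dy .
\]
Now $|\ln(1+t'\omega_0')-\ln(1+t')|\le|\ln\omega_0'|$, and $\omega_0'|\ln\omega_0'|$ is integrable. Therefore
\[
\int_{T_c}^t\Sigma(\cdot,\infty)=-\frac2{\gamma+1}\Big(\frac1{\sqrt{c^*}}-\frac1{\sqrt{c_-}}\Big)\ln(1+t')+O(1).
\]
Together with \eqref{drift}, this is \eqref{pos2} with the constant \eqref{kappa}. Proposition \ref{P2} is proved. \qed

\end{document}
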